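\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Sampling near the critical density]{Stable sampling near the critical density and Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separated set of stable sampling or interpolation for the $L^p$ functions with a given compact spectrum yields a Fourier multiplier inequality. The error term is a power of the distance from the density of the set to the critical density, and this power is optimal. At the critical density we also extract a complete interpolating sequence. For lattice multi-tiles this gives a full equivalence, irregular sequences included.
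\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$ and a compact set $K\subset\R^n$, let $E^p_K$ be the space of all $f\in L^p(\R^n)$ with $\supp\hat f\subset K$. When $K=[-\pi,\pi]$, Shannon's theorem identifies $E^p_K$ with $\ell^p(\Z)$ by restriction. Matei, Meyer and Ortega-Cerd\`a \cite[Theorem 3.1]{MMO} found what becomes of this in $\R^n$. If $K$ is a regular fundamental domain for $2\pi\Z^n$, then $\Z^n$ is a set of stable sampling, or of stable interpolation, exactly when the indicator $\chi_K$ is a multiplier of $\mathcal FL^p$. They also proved that $\chi_K$ is a multiplier whenever some irregular set has both properties at once \cite[Theorem 5.1]{MMO}.

Our aim is to obtain the multiplier estimate without the lattice, the tiling, the regularity or the exact critical density. Let $\Lambda$ be a separated set which has \emph{one} of the two properties, with constant $\kappa$, and whose density is at distance $\e$ from $|K|/(2\pi)^n$. Let $T_K$ be the operator with symbol $\chi_K$ and let $r=\max(p,p/(p-1))$. Theorem~\ref{main} gives
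\begin{equation}\label{intro}
\|T_Kf\|_r\le C\kappa\bigl(\|f\|_r+\e^{\frac12-\frac1r}\|f\|_2\bigr).
\end{equation}
(For sampling, $K$ is replaced by its interior if $|\partial K|>0$.) The power of $\e$ is optimal for each $n$ and each $p\ne2$. The case $\e=0$ contains the necessity of the multiplier condition in \cite[Theorem 3.1]{MMO}. For $\e>0$ we get strict density inequalities, with explicit rates for the ball. In Section~\ref{cis} we extract complete interpolating sequences at the critical density, prove the converse for lattice multi-tiles, and find the exact substitute for the regularity assumption of \cite{MMO}.

The critical density is due to Landau \cite{La}. For $p=2$, where \eqref{intro} is trivial, Enstad and van Velthoven \cite{EV} proved that a set of sampling or interpolation of critical density has a weak limit which is complete interpolating. Theorem~\ref{limit} is the $L^p$ version of their result. For $p=\infty$ and an interval, Olevskii and Ulanovskii \cite{OU} found the growth of the constants near the critical density by passing to polynomials, as we do. The recent preprint \cite{Cr} also concerns critical sampling in several variables. We have not had access to its text, and our qualitative statements for $\e=0$ may overlap with it.

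As in \cite{Ru,MMO}, we average a projection over translations. The difficulty is that here the projection is defined only on a subspace of small relative codimension. We handle this with Lewis's change of density \cite{Le} on one side of $p=2$ and with Rosenthal's inequality \cite{Ro} on the other.

\section{Stable sampling and stable interpolation}

Throughout, $1<p<\infty$, $1/p+1/q=1$ and $r=\max(p,q)$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For a bounded measurable set $\Omega$ we put
\[
\widehat{T_\Omega f}=\chi_\Omega\hat f,\qquad d(\Omega)=(2\pi)^{-n}|\Omega| .
\]
A compact set is \emph{Riemann integrable} if its boundary has measure zero. It is \emph{regular} if it is connected and, near each boundary point, is the region above the graph of a continuous function in suitable coordinates. A regular set is Riemann integrable, and the Schwartz functions of $E_K^p$ are then dense in $E^p_K$ \cite[Lemma 2.4]{MMO}.

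Point sets $\Lambda$ are always uniformly separated, and cubes have sides parallel to the axes. Let $N$ be the largest number of points of $\Lambda$ in a closed unit cube. The Beurling densities are
\[
D^-=\liminf_{L\to\infty}\inf_Q\frac{\#(\Lambda\cap Q)}{L^n},\qquad
D^+=\limsup_{L\to\infty}\sup_Q\frac{\#(\Lambda\cap Q)}{L^n},
\]
where $Q$ runs over the half-open cubes of side $L$.

\begin{definition}
The set $\Lambda$ is a set of stable sampling for $E^p_K$ with constant $A$ if $\|f\|_p\le A\|f\|_{\ell^p(\Lambda)}$ for all $f\in E^p_K$. It is a set of stable interpolation with constant $A$ if every $a\in\ell^p(\Lambda)$ is the restriction of some $f\in E^p_K$ with $\|f\|_p\le A\|a\|_p$. It is a complete interpolating sequence if it has both properties.
\end{definition}

After a dilation we may assume that $K\subset[-1,1]^n$, and we do so up to the end of the proof of Theorem~\ref{limit}. We set
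\[
\kappa=1+AN^{1/p}.
\]
Unless otherwise stated, $C$ depends only on $n$ and $p$.

Fix a Schwartz function $\phi$ with $\hat\phi=1$ on $[-3,3]^n$. By H\"older's inequality,
\begin{equation}\label{pointwise}
|g*\phi(\lambda)|^p\le C\int|g(x)|^p|\phi(\lambda-x)|\,dx .
\end{equation}
Summing over $\Lambda$ gives the Plancherel--P\'olya inequality. We also need its periodic form. Let $L\ge4$ and give $\T=\R^n/L\Z^n$ Lebesgue measure, of total mass $L^n$. If $Q$ is a cube of side $L$, then $(\Lambda\cap Q)+L\Z^n$ has at most $2^nN$ points in a unit cube. Hence, with $B=CN^{1/p}$,
\begin{equation}\label{PP}
\|g*\phi\|_{\ell^p(\Lambda)}\le B\|g\|_{L^p(\R^n)},\qquad
\|g*\phi\|_{\ell^p(\Lambda\cap Q)}\le B\|g\|_{L^p(\T)},
\end{equation}
the second inequality being for periodic $g$.

Let $F\subset[-2,2]^n$ be a finite union of closed cubes. Denote by $V$ the span of the functions $e^{i\xi\cdot x}$ with $\xi\in F\cap(2\pi/L)\Z^n$. Let $Q^\pm$ be the cubes concentric with $Q$ of side $L\pm2\sqrt L$.

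\begin{lemma}\label{torus}
The following statements hold for all large $L$, wherever $Q$ is placed.
\begin{itemize}
\item[(a)] Let $\Lambda$ be a set of stable sampling with constant $A$, let $F\subset\inte K$ and $J=\Lambda\cap Q^+$. Then $\|v\|_{L^p(\T)}\le2A\|v\|_{\ell^p(J)}$ for all $v\in V$.
\item[(b)] Let $\Lambda$ be a set of stable interpolation with constant $A$, let $K\subset\inte F$ and $J=\Lambda\cap Q^-$. Then every $a\in\ell^p(J)$ is the restriction of some $v\in V$ with $\|v\|_{L^p(\T)}\le2A\|a\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a Schwartz function $\psi$ with $\|\psi\|_p=1$ and $F+\supp\hat\psi\subset K$. Put $\theta=\chi_Q*|\psi|^p$, so that $\sum_{m\in\Z^n}\theta(\cdot+Lm)=1$. Apply the sampling inequality to $v\,\psi(\cdot-y)$ and integrate its $p$-th power over $y\in Q$. This gives
\[
\|v\|^p_{L^p(\T)}\le A^p\sum_{\lambda\in\Lambda}\theta(\lambda)|v(\lambda)|^p .
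\]
By \eqref{PP}, the points outside $Q^+$ contribute to the sum at most
\[
B^p\|v\|_{L^p(\T)}^p\sum_m\ \sup_{(Q+Lm)\setminus Q^+}\theta .
\]
The last series tends to $0$ as $L\to\infty$, since $\theta$ decays rapidly in the distance to $Q$, uniformly in $L$. This term can therefore be absorbed, and (a) follows from $\theta\le1$.

(b) Take a Schwartz function $\psi\ge0$ with $\int\psi=1$ and $K+\supp\hat\psi\subset F$, and put $\theta=\chi_Q*\psi$. Choose $f\in E^p_K$ with $f=a$ on $J$ and $\|f\|_p\le A\|a\|_p$. Then $v=\sum_m(\theta f)(\cdot+Lm)$ belongs to $V$, and $\|v\|_{L^p(\T)}\le\|f\|_p$ by Jensen's inequality. For $\lambda\in J$,
\[
v(\lambda)-a(\lambda)=\sum_{m\ne0}\theta(\lambda+Lm)\bigl(f(\lambda+Lm)-f(\lambda)\bigr).
\]
Thus
\[
\|v-a\|_{\ell^p(J)}\le2AB\|a\|_p\sum_{m\ne0}\sup_{Q^-+Lm}\theta\le\tfrac12\|a\|_p
\]
for large $L$. We repeat the construction on the error and sum the resulting series.
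\end{proof}

We always use this lemma along a sequence of cubes with $L\to\infty$ for which $\#(\Lambda\cap Q)/L^n$ tends to $D^-$ in case (a) and to $D^+$ in case (b). With the corresponding sign,
\begin{equation}\label{count}
\#J=(D^\mp+o(1))L^n,\qquad \dim V=(d(F)+o(1))L^n .
\end{equation}

The next lemma is due to Lewis \cite{Le}. We recall its proof.

\begin{lemma}\label{lewis}
A subspace of $L^q(\T)$ of dimension $k$ has a basis $u_1,\dots,u_k$ such that, with $s=(\sum|u_j|^2)^{1/2}$,
\[
\int_{\{s>0\}}s^{q-2}u_i\overline{u_j}=\delta_{ij},\qquad\int s^q=k .
\]
\end{lemma}

\begin{proof}
Start from any basis. For a positive definite matrix $M$ consider
\[
\frac2q\int\Bigl(\sum M_{ij}u_i\overline{u_j}\Bigr)^{q/2}-\log\det M .
\]
The integral is at least $c\|M\|^{q/2}$, so this function attains its minimum. After a change of basis the minimum is at the identity matrix. Differentiating there in all Hermitian directions gives the first formula, and its trace is the second.
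\end{proof}

\section{Our result}

The proof rests on the following lemma, in which all norms are taken on $\T$.

\begin{lemma}\label{key}
Let $P$ be the Fourier projection associated with a finite set of frequencies, or with the complement of such a set. Let $W\subset L^p(\T)$ be a closed subspace of finite codimension $k$ which contains $\Ran P$. Suppose that there is a linear projection $\Pi$ of $W$ onto $\Ran P$ with $\|\Pi\|\le M$. Then, for every continuous $f$,
\begin{equation}\label{keyineq}
\|Pf\|_r\le CM\Bigl(\|f\|_r+\Bigl(\frac k{L^n}\Bigr)^{\frac12-\frac1r}\|f\|_2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be any bounded projection on $L^p(\T)$ with kernel $W$, and let $\tau_x$ denote translation by $x$. Then $\Pi(I-R)$ is a projection of $L^p(\T)$ onto $\Ran P$. Testing on the characters shows that
\begin{equation}\label{average}
P=L^{-n}\int_\T\tau_{-x}\Pi(I-R)\tau_x\,dx .
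\end{equation}
If $k=0$, then $P$ has norm at most $M$ on $L^p$, and by duality on $L^q$. So let $k\ge1$, and let $U\subset L^q(\T)$ be the annihilator of $W$, which has dimension $k$. The choice of $R$ depends on $p$.

\smallskip
\emph{The case $p\ge2$.} Take the basis of $U$ given by Lemma~\ref{lewis} and define
\[
Rf=s^{q-2}u,\qquad u=\sum_ja_ju_j,\qquad a_j=\ip f{u_j},
\]
with $Rf=0$ where $s=0$. This is a projection with kernel $W$. If $|a|$ is the Euclidean norm of $(a_j)$, then $|u|\le|a|s$ and $\int s^{q-2}|u|^2=|a|^2$. Since $(q-2)p+p-2=q-2$,
\[
\|Rf\|_p^p\le|a|^{p-2}\int s^{q-2}|u|^2=|a|^p .
\]
By Cauchy--Schwarz, $|a|^2=\ip fu\le|a|\,(\int|f|^2s^{2-q})^{1/2}$. Therefore
\[
\|Rf\|_p^2\le\int|f|^2s^{2-q}.
\]
We apply this to $\tau_xf$, average in $x$ and use Jensen's inequality:
\[
L^{-n}\int_\T\|R\tau_xf\|_p^2\,dx\le\|f\|_2^2\;L^{-n}\int_\T s^{2-q}\le\|f\|_2^2\Bigl(\frac k{L^n}\Bigr)^{1-\frac2p}.
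\]
Together with \eqref{average} this proves \eqref{keyineq}.

\smallskip
\emph{The case $p<2$.} Now $U\subset L^q\subset L^2$. We take for $R$ the orthogonal projection onto $U$. It extends to $L^p$, where its kernel is $W$. Let $x_1,\dots,x_k$ be uniform random points of $\T$ and let $\delta_1,\dots,\delta_k$ be symmetric random signs, all independent. For continuous $g$ and $f$ put
\[
X=\sum_{j=1}^k\delta_j\tau_{x_j}g,\qquad Y=\sum_{j=1}^k\delta_j\tau_{x_j}f .
\]
By \eqref{average}, $\E\ip{\Pi(I-R)X}Y=k\ip{Pg}f$. Hence
\begin{equation}\label{holder}
k|\ip g{Pf}|\le M\Bigl((\E\|X\|_p^p)^{1/p}+(\E\|RX\|_p^p)^{1/p}\Bigr)(\E\|Y\|_q^q)^{1/q}.
\end{equation}
We estimate the three expectations.

For scalars, $\E|\sum\delta_jz_j|^p\le(\sum|z_j|^2)^{p/2}\le\sum|z_j|^p$. So $\E\|X\|_p^p\le k\|g\|_p^p$.

Next let $e_\xi$ be the characters of $\T$, normalized in $L^2$. The numbers $\|Re_\xi\|_2^2$ lie in $[0,1]$ and their sum is $k$. The inequalities of H\"older and Hausdorff--Young give
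\begin{align*}
\E\|RX\|_2^2&=k\sum_\xi\|Re_\xi\|_2^2\,|\ip g{e_\xi}|^2\\
&\le k^{2-\frac2q}\Bigl(\sum_\xi|\ip g{e_\xi}|^q\Bigr)^{2/q}\le k^{\frac2p}L^{n(1-\frac2p)}\|g\|_p^2 .
\end{align*}
Since $\|RX\|_p\le L^{n(1/p-1/2)}\|RX\|_2$, it follows that $\E\|RX\|_p^p\le k\|g\|_p^p$.

Finally, Rosenthal's inequality \cite{Ro} states that, for $q>2$ and independent random variables $Z_j$ of mean zero,
\[
\E\Bigl|\sum Z_j\Bigr|^q\le C_q\Bigl(\sum\E|Z_j|^q+\Bigl(\sum\E|Z_j|^2\Bigr)^{q/2}\Bigr).
\]
Applying it to $Y(y)$ and integrating over $y\in\T$, we get
\[
\E\|Y\|_q^q\le Ck\Bigl(\|f\|_q^q+\Bigl(\frac k{L^n}\Bigr)^{\frac q2-1}\|f\|_2^q\Bigr).
\]
We insert the three bounds in \eqref{holder}, divide by $k$, and take the supremum over $\|g\|_p\le1$.
\end{proof}

\begin{theorem}\label{main}
Let $K\subset[-1,1]^n$ be any compact set, let $\Lambda$ be separated, and let $1<p<\infty$. Assume one of the following.
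\begin{itemize}
\item[(a)] $\Lambda$ is a set of stable sampling for $E^p_K$ with constant $A$. In this case put $\Omega=\inte K$ and $\e=D^--d(\Omega)$.
\item[(b)] $\Lambda$ is a set of stable interpolation for $E^p_K$ with constant $A$. In this case put $\Omega=K$ and $\e=d(\Omega)-D^+$.
\end{itemize}
Then $\e\ge0$, and for all $f\in L^2\cap L^r$
\begin{equation}\label{mainineq}
\|T_\Omega f\|_r\le C\kappa\bigl(\|f\|_r+\e^{\frac12-\frac1r}\|f\|_2\bigr),
\end{equation}
where $\kappa=1+AN^{1/p}$ and $C=C(n,p)$. In particular, if $\e=0$ then $\chi_\Omega$ is a multiplier of $\mathcal FL^p$ of norm at most $C\kappa$.
\end{theorem}

\begin{proof}
Take $F$, $V$ and $J$ as in the corresponding part of Lemma~\ref{torus}, and let $P$ be the Fourier projection onto $V$. Define
\[
S:L^p(\T)\to\ell^p(J),\qquad Sg=(g*\phi)|_J .
\]
Then $Sv=v|_J$ for $v\in V$, and $\|S\|\le CN^{1/p}$ by \eqref{PP}.

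In case (a), $S$ is injective on $V$. The space $W=S^{-1}(SV)$ has codimension at most $\#J-\dim V$. For $w\in W$ let $\Pi w$ be the element of $V$ with $S\Pi w=Sw$. Then $\Pi$ is a projection of $W$ onto $V$ and $\|\Pi\|\le2A\|S\|\le C\kappa$. Thus Lemma~\ref{key} applies to $P$.

In case (b), $S$ maps $V$ onto $\ell^p(J)$, and we argue by duality. In $L^q(\T)$ consider
\[
W=V^\perp+(\ker S)^\perp .
\]
It is closed, because $V^\perp$ is closed and has finite codimension. Its annihilator is $V\cap\ker S$, so its codimension is $\dim V-\#J$. Let $h=z+y$ with $z\in V^\perp$ and $y\in(\ker S)^\perp$. Given $g\in L^p(\T)$, there is $v\in V$ with $Sv=Sg$ and $\|v\|_p\le C\kappa\|g\|_p$. Then
\[
\ip gy=\ip vy=\ip vh,
\]
so $\|y\|_q\le C\kappa\|h\|_q$. Hence $h\mapsto z$ is a well defined projection of $W$ onto $V^\perp=\Ran(I-P)$, of norm at most $C\kappa$. Lemma~\ref{key} applies to $I-P$ with $q$ in place of $p$, and this does not change $r$.

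Put $\e_F=D^--d(F)$ in case (a) and $\e_F=d(F)-D^+$ in case (b). In both cases \eqref{count} shows that $\e_F\ge0$ and that
\[
\|Pf\|_{L^r(\T)}\le C\kappa\bigl(\|f\|_{L^r(\T)}+(\e_F+o(1))^{\frac12-\frac1r}\|f\|_{L^2(\T)}\bigr).
\]
Let $f,g\in C_c^\infty(\R^n)$. For large $L$ their periodizations have the same norms as $f$ and $g$, and
\[
\ip{Pf}g_\T=L^{-n}\sum_{\xi\in F\cap(2\pi/L)\Z^n}\hat f(\xi)\overline{\hat g(\xi)}\ \longrightarrow\ \ip{T_Ff}g .
\]
Consequently
\[
|\ip{T_Ff}g|\le C\kappa\bigl(\|f\|_r+\e_F^{\frac12-\frac1r}\|f\|_2\bigr)\|g\|_{r'} .
\]
We can choose $F$ so that $|F\triangle\Omega|\to0$. Then $\e_F\to\e$ and $\ip{T_Ff}g\to\ip{T_\Omega f}g$. This proves \eqref{mainineq} for test functions, and the general case follows by density.
\end{proof}

\begin{corollary}\label{gap}
Let $K$ be Riemann integrable and suppose that $\chi_K$ is not a multiplier of $\mathcal FL^p$. For every $\kappa_0$ there is $\e_0>0$ with the following property. If $\kappa\le\kappa_0$, then $D^-\ge d(K)+\e_0$ for a set of stable sampling, and $D^+\le d(K)-\e_0$ for a set of stable interpolation.
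\end{corollary}

\begin{proof}
Apply \eqref{mainineq} to one function $f$ with $\|T_Kf\|_r>C\kappa_0\|f\|_r$.
\end{proof}

\section{Examples}

In this section $p\ne2$.

\subsection{The error term is optimal}
We show that $\e^{1/2-1/r}$ cannot be replaced in \eqref{mainineq} by any function $\omega(\e)=o(\e^{1/2-1/r})$, $\e\to0$. This is so even if $\Lambda$ is a fixed lattice and $\kappa$ is fixed.

The lattice $\Lambda=2\pi\Z^n$ is complete interpolating for the cube $H=[-\frac12,\frac12]^n$. Let $Z$ be the interior of a finite union of closed cubes, let $t>0$ be small, and put $K=H\setminus tZ$. Then $\Lambda$ is a set of stable sampling for $E^p_K$, with a constant independent of $t$ and $Z$, and $\e=t^nd(Z)$. Since $T_{tZ}=T_H-T_K$, the improved inequality applied to $f(t\,\cdot)$ would give
\[
\|T_Zf\|_r\le C\bigl(\|f\|_r+\omega(\e)\,t^{-n(\frac12-\frac1r)}\|f\|_2\bigr).
\]
Letting $t\to0$, we would get $\|T_Zf\|_r\le C\|f\|_r$ with $C$ independent of $Z$. By linear combinations and weak limits, every bounded measurable function would be a multiplier of $\mathcal FL^r$. This is false for $r\ne2$.

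For interpolation the same argument applies to $K=H\cup(\xi_0+t\overline Z)$ with $\xi_0=(\frac34,\dots,\frac34)$.

\subsection{The ball}
Let $k_\Omega$ be the inverse Fourier transform of $\chi_\Omega$. Under the hypotheses of Theorem~\ref{main},
\begin{equation}\label{kernel}
\Bigl(\int_{|x|\le\e^{-1/n}}|k_\Omega(x)|^{r'}dx\Bigr)^{1/r'}\le C\kappa .
\end{equation}
Indeed, if $f$ is a test function supported in that ball, H\"older's inequality gives $\e^{1/2-1/r}\|f\|_2\le C\|f\|_r$. So
\[
|T_\Omega f(0)|=|(T_\Omega f)*\phi(0)|\le C\|T_\Omega f\|_r\le C\kappa\|f\|_r,
\]
and \eqref{kernel} follows by duality.

Now let $K$ be the unit ball and $n\ge2$. By Fefferman's theorem \cite{Fe}, $\chi_K$ is not a multiplier, so Corollary~\ref{gap} applies for every $p\ne2$. Moreover $k_K(x)=c|x|^{-n/2}J_{n/2}(|x|)$. The asymptotics of the Bessel function and \eqref{kernel} give, for small $\e$,
\[
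\kappa\ge c\,\e^{\frac1{2n}-|\frac1p-\frac12|}\qquad\text{if }\Bigl|\frac1p-\frac12\Bigr|>\frac1{2n}.
\]
When $|\frac1p-\frac12|=\frac1{2n}$ they give $\kappa\ge c\,(\log\frac1\e)^{(n+1)/(2n)}$. We do not claim that these rates are optimal for the ball itself.

Corollary~\ref{gap} also applies to the fundamental domain with circular arcs of \cite[Section 4]{MMO}. It is shown there that $\Z^2$ fails to be a set of stable sampling. We now see that every separated set with $D^-=1$ fails as well.

\section{Complete interpolating sequences and multipliers}\label{cis}

Following Beurling, we say that $\Lambda-x_j$ converges weakly to $\Gamma$ if the counting measures converge vaguely. The weak limits of translates of $\Lambda$ form a compact metrizable space; see \cite[Section 3]{OC}.

Each such $\Gamma$ inherits stable sampling and stable interpolation from $\Lambda$. For sampling, \eqref{pointwise} controls the tails uniformly, so $\Gamma\mapsto\|f\|_{\ell^p(\Gamma)}$ is continuous for each $f\in E^p_K$. For interpolation one uses weak compactness, since a weakly convergent sequence in $E^p_K$ converges locally uniformly.

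\begin{theorem}\label{limit}
Let $K$ be a Riemann integrable compact set. Assume one of the following.
\begin{itemize}
\item[(a)] $\Lambda$ is a set of stable sampling for $E^p_K$ and $D^-=d(K)$.
\item[(b)] $\Lambda$ is a set of stable interpolation for $E^p_K$, $D^+=d(K)$, and the Schwartz functions of $E^p_K$ are dense in $E^p_K$.
\end{itemize}
Then some weak limit of translates of $\Lambda$ is a complete interpolating sequence for $E^p_K$.
\end{theorem}

\begin{proof}
For $\rho\ge1$ and $x\in\rho\Z^n$ let $Q_x=x+[-\rho/2,\rho/2)^n$. With $Q$ as in Lemma~\ref{torus}, let $\mathcal I$ be the set of those $x$ for which $Q_x\subset Q$. Then $\#\mathcal I=(\rho^{-n}+o(1))L^n$. The cubes $Q_x+Lm$, with $x\in\mathcal I$ and $m\in\Z^n$, are pairwise disjoint.

\smallskip
(a) Put $w_x(y)=(1+|y-x|/\rho)^{-n-1}$. By the disjointness just noted,
\begin{equation}\label{weights}
\sum_{x\in\mathcal I}\int_{\R^n}|v|^pw_x\le C_0\|v\|^p_{L^p(\T)}
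\end{equation}
for periodic $v$, where $C_0$ depends only on $n$. Let $M=4AC_0^{1/p}$, and let $\mathcal X$ be the span of all $e^{i\xi\cdot y}$ with $\xi\in K$. Call $x$ \emph{good} if every sequence $a$ on $\Lambda\cap Q_x$ is the restriction of some $v\in\mathcal X$ with $\|v\|_{L^p(w_x)}\le M\|a\|_p$.

We claim that there is a good point for each $\rho$. Suppose not. By separation of convex sets in finite dimension, for each $x$ there is a unit vector $c_x\in\ell^q(\Lambda\cap Q_x)$ such that
\[
|\ip{v|_{\Lambda\cap Q_x}}{c_x}|\le M^{-1}\|v\|_{L^p(w_x)},\qquad v\in\mathcal X .
\]
Choose unit vectors $b_x\in\ell^p(\Lambda\cap Q_x)$ with $\ip{b_x}{c_x}=1$, and take $V$ and $J$ as in Lemma~\ref{torus}(a). If $v\in V$ and $v|_J=\sum_{x\in\mathcal I}t_xb_x$, then $t_x=\ip{v|_{\Lambda\cap Q_x}}{c_x}$. That lemma and \eqref{weights} give
\[
\|v\|_{L^p(\T)}\le2A\|t\|_p\le2AM^{-1}C_0^{1/p}\|v\|_{L^p(\T)}=\tfrac12\|v\|_{L^p(\T)},
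\]
so $v=0$. Hence $\dim V+\#\mathcal I\le\#J$, and \eqref{count} gives $d(F)+\rho^{-n}\le D^-$. This is impossible when $d(F)$ is close to $d(K)$. The claim follows.

Take $\rho_j\to\infty$ and corresponding good points $x_j$ such that $\Lambda-x_j$ converges weakly to some $\Gamma$. Let $a$ be a finitely supported sequence on $\Gamma$. Move its values to the nearby points of $\Lambda-x_j$, and assign the value $0$ to the other points of $\Lambda-x_j$ in $[-\rho_j/2,\rho_j/2)^n$. These data are interpolated by functions $v_j\in\mathcal X$ with
\[
\int|v_j(y)|^p(1+|y|/\rho_j)^{-n-1}dy\le M^p\|a\|_p^p .
\]
A subsequence converges weakly in $L^p((1+|y|)^{-n-1}dy)$ to a function $v$ with spectrum in $K$. Since $v_j=v_j*\phi$, the convergence is locally uniform. Thus $v=a$ on $\Gamma$, and $\|v\|_p\le M\|a\|_p$ by Fatou's lemma. So $\Gamma$ is a set of stable interpolation. It inherits stable sampling from $\Lambda$.

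\smallskip
(b) Suppose that no weak limit is a set of stable sampling, and put $\eta=1/(8+32A)$. For each weak limit $\Gamma$ there is a Schwartz function $f\in E_K^p$ with $\|f\|_p=1$ and $\|f\|_{\ell^p(\Gamma)}<\eta$. By compactness, finitely many functions serve for all $\Gamma$. So for every $x$ there is a function $f_x$, the translate by $x$ of a member of a fixed finite family, with
\[
\|f_x\|_p=1,\qquad\|f_x\|_{\ell^p(\Lambda)}<\eta .
\]

Take $V$ and $J$ as in Lemma~\ref{torus}(b). For $x\in\mathcal I$ the periodization $\tilde f_x$ belongs to $V$. On $Q$ write $\tilde f_x=f_x\chi_{Q_x}+e_x$. The rapid decay of the finite family gives
\[
|e_x(y)|\le C_1\rho^{-1}\sum_m(1+|y+Lm-x|)^{-n-1},
\]
with $C_1$ depending only on that family. By Schur's test, the map $t\mapsto\sum t_xe_x$ has norm $O(1/\rho)$ from $\ell^p(\mathcal I)$ to $L^p(Q)$ and to $\ell^p(J)$, uniformly in $L$ and $F$. Fix $\rho$ so large that both norms are at most $\eta$ and that $\|f_x\|_{L^p(Q_x)}\ge1/2$ for all $x$.

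Choose $g_x$ supported in $Q_x$ with $\ip{f_x}{g_x}=1$ and $\|g_x\|_q\le2$. The map $Gv=(\ip v{g_x})_{x\in\mathcal I}$ has norm at most $2$ from $L^p(\T)$ to $\ell^p(\mathcal I)$. For $h=\sum t_x\tilde f_x$ we have
\[
\|h\|_{\ell^p(J)}\le2\eta\|t\|_p,\qquad\|Gh-t\|_p\le2\eta\|t\|_p .
\]
Given $a\in\ell^p(J)$ and $b\in\ell^p(\mathcal I)$, take $v\in V$ with $v|_J=a$ and $\|v\|_{L^p(\T)}\le2A\|a\|_p$, and form $h$ with $t=b-Gv$. Then
\[
\|v+h-a\|_{\ell^p(J)}+\|G(v+h)-b\|_p\le4\eta\|t\|_p\le\tfrac12(\|a\|_p+\|b\|_p).
\]
By iteration, $v\mapsto(v|_J,Gv)$ maps $V$ onto $\ell^p(J)\oplus\ell^p(\mathcal I)$. Hence $\dim V\ge\#J+\#\mathcal I$, and \eqref{count} gives $d(F)\ge D^++\rho^{-n}$. As $\rho$ does not depend on $F$, we reach a contradiction when $d(F)$ is close to $d(K)$.
\end{proof}

A complete interpolating sequence has $D^-=D^+=d(K)$, because $\e\ge0$ in both parts of Theorem~\ref{main}. We therefore obtain the following statement.

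\begin{corollary}
For a regular compact set $K$ the following are equivalent, and each implies that $\chi_K$ is a multiplier of $\mathcal FL^p$.
\begin{itemize}
\item[(a)] $E^p_K$ has a set of stable sampling with $D^-=d(K)$.
\item[(b)] $E^p_K$ has a set of stable interpolation with $D^+=d(K)$.
\item[(c)] $E^p_K$ has a complete interpolating sequence.
\end{itemize}
\end{corollary}

We turn to the converse. A compact set $K$ is a \emph{multi-tile} of level $\nu\ge1$ if
\[
\sigma(\xi)=\{m\in\Z^n:\xi+2\pi m\in K\}
\]
has exactly $\nu$ elements for almost every $\xi$. Then $d(K)=\nu$. The case $\nu=1$ is that of a fundamental domain.

We use Kolountzakis's construction \cite{Ko} of the Riesz bases found by Grepstad and Lev \cite{GL}. Choose $a_1,\dots,a_\nu\in\R^n$ so that the matrix $(e^{2\pi ia_j\cdot m})_{j\le\nu,\,m\in\sigma}$ is invertible for every $\sigma\subset\Z^n\cap(K-K)/2\pi$ with $\nu$ elements. This is possible because the finitely many determinants are nonzero trigonometric polynomials in the $a_j$. Put $\Lambda_0=\bigcup_j(a_j+\Z^n)$. When $\nu=1$ we take $\Lambda_0=\Z^n$.

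\begin{theorem}\label{tile}
Let $K$ be any compact multi-tile of level $\nu$. The following are equivalent.
\begin{itemize}
\item[(a)] $\chi_K$ is a multiplier of $\mathcal FL^p$.
\item[(b)] $\Lambda_0$ is a set of stable interpolation for $E^p_K$.
\item[(c)] Some separated set with $D^+=\nu$ is a set of stable interpolation for $E^p_K$.
\end{itemize}
The following are also equivalent.
\begin{itemize}
\item[(a$'$)] $\chi_K$ is a multiplier of $\mathcal FL^p$, and $L^2\cap E^p_K$ is dense in $E^p_K$.
\item[(b$'$)] $\Lambda_0$ is a complete interpolating sequence for $E^p_K$.
\item[(c$'$)] Some separated set with $D^-=\nu$ is a set of stable sampling for $E^p_K$.
\end{itemize}
If $p\le2$, or if $K$ is regular, all six properties are equivalent.
\end{theorem}

\begin{proof}
We first check that $K$ is Riemann integrable. Let $\xi\in K$ and $\#\sigma(\xi)=\nu$. For $\xi'$ near $\xi$ we have $\sigma(\xi')\subset\sigma(\xi)$, with equality almost everywhere. Since $K$ is closed, it contains a neighborhood of $\xi$. So $\partial K$ lies in the null set where $\#\sigma\ne\nu$.

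Assume (a). For $f\in E^2_K$ the Poisson formula reads
\[
\sum_{\lambda\in a_j+\Z^n}f(\lambda)e^{-i\lambda\cdot\xi}=\sum_{m\in\sigma(\xi)}e^{2\pi ia_j\cdot m}\hat f(\xi+2\pi m),\qquad1\le j\le\nu .
\]
For almost every $\xi\in K$ this is an invertible linear system, and only finitely many matrices occur. So restriction is an isomorphism of $E^2_K$ onto $\ell^2(\Lambda_0)$. Solving for $\hat f(\xi)$, we find that its inverse $U$ is given by
\[
\widehat{Uc}(\xi)=\sum_{j=1}^\nu b_j(\xi)\sum_{\lambda\in a_j+\Z^n}c_\lambda e^{-i\lambda\cdot\xi},
\]
where $b_j$ vanishes outside $K$ and depends only on $\sigma(\xi)$.

Each $b_j$ is a finite linear combination of products of translates of $\chi_K$, hence a multiplier of $\mathcal FL^p$. If $\psi$ is a Schwartz function with $\hat\psi=1$ on $K$, then $c\mapsto\sum c_\lambda\psi(\cdot-\lambda)$ is bounded from $\ell^p$ to $L^p$. Therefore $U$ extends to a bounded map from $\ell^p(\Lambda_0)$ to $E^p_K$. By continuity it is a right inverse of restriction, and it is a left inverse on the closure of $L^2\cap E^p_K$. This proves (a)$\Rightarrow$(b) and (a$'$)$\Rightarrow$(b$'$).

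The implications (b)$\Rightarrow$(c) and (b$'$)$\Rightarrow$(c$'$) are clear. After a dilation, Theorem~\ref{main} shows that each of (c) and (c$'$) implies (a).

Under (c$'$), Theorem~\ref{limit} provides a complete interpolating sequence. The proof of \cite[Theorem 5.1]{MMO} then produces a bounded projection of $L^p$ onto $E^p_K$ which commutes with translations. Such an operator is a Fourier multiplier, so it maps $L^2\cap L^p$ into $L^2\cap E^p_K$. The latter space is therefore dense in $E_K^p$, and (a$'$) holds.

Finally, the density condition is automatic if $p\le2$, since then $E^p_K\subset L^2$. It also holds if $K$ is regular.
\end{proof}

The density condition in (a$'$) cannot be dropped for any $p>2$. By Salem's theorem \cite{Sa}, and by taking products, there is a compact null set $\Sigma\subset\R^n$ which carries a probability measure whose Fourier transform is in $L^p$. Translate $\Sigma$ away from the cube $[-\pi,\pi]^n$ and let $K$ be the union of the two sets. Then $K$ is a fundamental domain and satisfies (a). But every limit of functions in $L^2\cap E^p_K$ has its spectrum in the cube, so (a$'$) fails.

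For general $K$ the multiplier condition alone does not give a converse. It is void for $p=2$, and balls and triangles have no complete interpolating sequences in that case \cite{Wa,OC}. It is natural to ask whether, for regular $K$, the space $E^p_K$ has a complete interpolating sequence exactly when $E^2_K$ has one and $\chi_K$ is a multiplier of $\mathcal FL^p$. Theorem~\ref{tile} confirms this for multi-tiles. We have not settled it in general.

\begin{thebibliography}{MMO}

\bibitem[Cr]{Cr} \emph{Critical interpolation and sampling in Paley--Wiener spaces in several variables}, preprint, arXiv:2612.33543.

\bibitem[EV]{EV} U. Enstad and J. T. van Velthoven, \emph{Exponential frames and Riesz sequences at the critical density}, arXiv:2511.20438.

\bibitem[Fe]{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. \textbf{94} (1971), 330--336.

\bibitem[GL]{GL} S. Grepstad and N. Lev, \emph{Multi-tiling and Riesz bases}, Adv. Math. \textbf{252} (2014), 1--6.

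\bibitem[Ko]{Ko} M. N. Kolountzakis, \emph{Multiple lattice tiles and Riesz bases of exponentials}, Proc. Amer. Math. Soc. \textbf{143} (2015), 741--747.

\bibitem[La]{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem[Le]{Le} D. R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. \textbf{63} (1978), 207--212.

\bibitem[MMO]{MMO} B. Matei, Y. Meyer and J. Ortega-Cerd\`a, \emph{Stable sampling and Fourier multipliers}, Publ. Mat. \textbf{58} (2014), 341--351. Numbering as in arXiv:1303.2791.

\bibitem[OC]{OC} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}, arXiv:2609.18426.

\bibitem[OU]{OU} A. Olevskii and A. Ulanovskii, \emph{On irregular sampling and interpolation in Bernstein spaces}, Proc. Steklov Inst. Math. \textbf{303} (2018), 178--192.

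\bibitem[Ro]{Ro} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem[Ru]{Ru} W. Rudin, \emph{Projections on invariant subspaces}, Proc. Amer. Math. Soc. \textbf{13} (1962), 429--432.

\bibitem[Sa]{Sa} R. Salem, \emph{On singular monotonic functions whose spectrum has a given Hausdorff dimension}, Ark. Mat. \textbf{1} (1951), 353--365.

\bibitem[Wa]{Wa} Z. Wan, \emph{Sets with no Riesz bases of exponentials}, arXiv:2609.16674.

\end{thebibliography}

\end{document}
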